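\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\izfr}{\ensuremath{\mathrm{IZF}_R}}
\newcommand{\izfc}{\ensuremath{\mathrm{IZF}_C}}
\newcommand{\izfo}{\ensuremath{\mathrm{IZF}_{R\omega}}}
\newcommand{\ini}{\in_I}
\newcommand{\iffl}{\leftrightarrow}
\newcommand{\pl}[1]{\mathrm{#1}}
\newcommand{\gp}{\Gamma\vdash}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rrho}{\Vdash_\rho}
\newcommand{\vl}{V^\lambda}
\newcommand{\lets}[3]{\pl{let}\ [#1]:=#2\ \pl{in}\ #3}

\begin{document}

\title{Normalizing Intuitionistic Set Theories with Arbitrarily Large Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moczyd\l owski proved normalization, and with it the term and set existence properties, for intuitionistic set theory with Replacement and $\omega$-many inaccessible sets. We treat all theories obtained from IZF with Replacement by declaring certain classes to be sets. Every such theory has both existence properties, and its lambda calculus normalizes exactly when the theory is $1$-consistent. This covers a proper class of inaccessible sets, Mahlo sets and, for every extension of ZF, an intuitionistic subtheory of the same strength. The proof uses a realizability model whose construction needs no large cardinals. We also show that the set existence property is lost if inaccessible sets are required to satisfy Collection.
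\end{abstract}

\maketitle

\section{Introduction}

A constructive set theory can serve as a basis for program extraction if its proofs can be evaluated. Evaluation turns a proof of an existential statement into a witness. It thereby yields the disjunction, numerical existence, term existence and set existence properties (DP, NEP, TEP and SEP). How strong can such a theory be?

Moczyd\l owski \cite{Moc07} defined a lambda calculus of proofs for \izfo, which is intuitionistic Zermelo-Fraenkel set theory with Replacement, \izfr, together with $\omega$-many inaccessible sets. Working in ZF with $\omega$-many inaccessible cardinals, he showed that the calculus normalizes and derived the four properties. To our knowledge, these are the strongest large set axioms over \izfr\ for which normalization, TEP or SEP has been established. For stronger axioms, Friedman and \v S\v cedrov \cite{FS84} obtained DP and NEP.

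We show that there is no upper limit. Call a \emph{comprehension theory} any extension of \izfr\ by axioms of the form ``for all $\vec a$, the class $\{c\mid\phi(c,\vec a)\}$ is a set''. The formulas $\phi$ are arbitrary. The calculus of \cite{Moc07} makes sense for each comprehension theory $T$, and we prove the following.
\begin{itemize}
\item The calculus normalizes if and only if $T$ is $1$-consistent, that is, proves no false $\Sigma^0_1$ sentence. In this case $T$ has DP and NEP (Theorem \ref{norm}).
\item $T$ has TEP and SEP, even with parameters. This requires no assumption on $T$ and no large cardinals (Theorem \ref{ep}).
\end{itemize}
Besides \izfo, the comprehension theories include \izfr\ with a proper class of inaccessible sets, of Mahlo sets, or of $n$-Mahlo sets. Moreover, every extension $S$ of ZF contains a comprehension theory which has the same $\Pi^0_2$ theorems as $S$ and becomes $S$ when excluded middle is added. Thus the results hold at every level of the large cardinal hierarchy. As in \cite{Moc07}, normalization refers to lazy evaluation of proofs without hypotheses. Strong normalization fails already for \izfr\ \cite{Moc08}.

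The model in \cite{Moc07} is a proper class, and each axiom requires a separate estimate of ranks to show that its term denotes a set. This is where the cardinals are used. We follow instead the method of Friedman and Myhill \cite{Fri73a,Myh73}, in which every object of the model lies over a term of the theory. If provable membership between terms is well-founded, then the whole model is a set and no estimates are needed, whatever the axioms are. For finitely many axioms at a time, $T$ itself proves this well-foundedness.

One might hope to include also the large sets of \cite{FS84}, which are required to satisfy Collection. We show that this is impossible. Assuming the consistency of a proper class of inaccessible cardinals, \izfr\ with one such inaccessible set lacks SEP (Corollary \ref{nosep}). The same argument shows that the two notions of inaccessibility do not provably coincide, which answers a question in \cite{Moc07}.

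Section \ref{ifol} fixes the logic. In sections \ref{theories} and \ref{int} we present comprehension theories and their intensional axiomatization, and in section \ref{calc} the calculus. We construct the model in section \ref{real} and prove the main theorems in section \ref{secnorm}. Section \ref{coll} contains the negative results, and section \ref{others} discusses related work.

\section{Intuitionistic first-order logic}\label{ifol}

We use intuitionistic first-order logic without equality. Its rules can be read off the typing rules in section \ref{calc}. The letters $s,t$ stand for terms, and $\lnot$ and $\iffl$ are the usual abbreviations. The \emph{depth} of a formula is its maximal nesting of connectives and quantifiers, so it does not change under substitution of terms.

We need Gentzen's cut elimination theorem in the following form: a derivable sequent whose formulas have depth at most $k$ has a sequent calculus derivation in which all formulas have depth at most $k$. This is provable in Heyting Arithmetic, HA.

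A set theory $T$ has
\begin{itemize}
\item DP, if for sentences $\phi,\psi$, $T\vdash\phi\lor\psi$ implies $T\vdash\phi$ or $T\vdash\psi$;
\item NEP, if whenever $T$ proves a sentence $\exists c\in\omega.\,\phi(c)$, it proves $\phi(\bar n)$ for some numeral $\bar n$;
\item TEP, if whenever $T$ proves a sentence $\exists b.\,\phi(b)$, it proves $\phi(t)$ for some closed term $t$;
\item SEP, if whenever $T$ proves a sentence $\exists b.\,\phi(b)$, it proves $\exists! b.\,\psi(b)$ and $\forall b.\,\psi(b)\to\phi(b)$ for some $\psi(b)$ which is \emph{term-free}, that is, has no function symbols.
\end{itemize}
TEP and SEP hold \emph{with parameters} if $\phi$ may have further free variables $\vec a$, which may then occur in $t$ and $\psi$.

\section{Comprehension theories}\label{theories}

Our theories have relation symbols $\in$ and $=$ and axioms of four kinds:
\begin{itemize}
\item (EXT) $\forall a,b.\ a=b\iffl\forall c.\,(c\in a\iffl c\in b)$;
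\item (L$_\phi$) $\forall a,b,\vec f.\ a=b\land\phi(a,\vec f)\to\phi(b,\vec f)$;
\item (IND$_\phi$) $\forall\vec f.\ (\forall a.\,(\forall b\in a.\,\phi(b,\vec f))\to\phi(a,\vec f))\to\forall a.\,\phi(a,\vec f)$;
\item (A) $\forall\vec a,c.\ c\in t_A(\vec a)\iffl\phi_A(c,\vec a)$, where $t_A$ is a function symbol.
\end{itemize}
The theory \izfr\ has the following symbols, where $0$ is $\emptyset$ and $S(b)$ is $\bigcup\{b,\{b,b\}\}$.
\[
\begin{array}{l|l}
t_A(\vec a)&\phi_A(c,\vec a)\\\hline
\emptyset&\bot\\
\{a,b\}&c=a\lor c=b\\
\bigcup a&\exists b\in a.\ c\in b\\
P(a)&\forall b.\ b\in c\to b\in a\\
\omega&c=0\lor\exists b\in\omega.\ c=S(b)\\
S_\phi(a,\vec f)&c\in a\land\phi(c,\vec f)\\
R_\phi(a,\vec f)&(\forall x\in a\,\exists!y.\,\phi(x,y,\vec f))\land\exists x\in a.\,\phi(x,c,\vec f)
\end{array}
\]
The index $\phi$ is part of the symbol and is not affected by substitution.

\begin{definition}\label{ct}
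A \emph{comprehension theory} $T$ consists of (EXT), of (L$_\phi$) and (IND$_\phi$) for all formulas of its language, and of one axiom (A) for each function symbol. It contains the symbols in the table, with $S_\phi$ and $R_\phi$ for all formulas of its language. Each symbol has a \emph{level} in $\mathbb N$, and the symbols in $\phi_A$ have lower levels than $t_A$.

We allow one exception. For a \emph{recursive constant} $t_A$, the formula $\phi_A(c)$ is $\theta_A(c,t_A)$, where:
\begin{enumerate}
\item the symbols in $\theta_A(c,d)$ have lower levels than $t_A$;
\item $d$ occurs in $\theta_A$ only as the right side of atomic formulas $s\in d$, none of which lies in the antecedent of an implication;
\item $T\vdash\forall c.\,c\in t_A\iffl\chi(c)$ for some $\chi$ whose symbols have lower levels.
\end{enumerate}
\end{definition}

\subsection{On the axioms}

The exception is made so that the axiomatization in \cite{Moc07} is covered as it stands. The constant $\omega$ satisfies (3), since by $\in$-induction it is the least set containing $0$ and closed under $S$. The theory \izfo\ has further constants $V_1,V_2,\ldots$ with the axioms
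\[
\forall c.\ c\in V_i\iffl\phi^i_1(c,V_i)\land\forall d.\,(\phi^i_2(d)\to c\in d).
\]
Here $V_0$ is $\omega$. The formula $\phi_1^i(c,d)$ says that $c=V_{i-1}$ or that, for some $e\in d$, $c$ is an element of $e$, is $\bigcup e$, is $P(e)$, or is a function from $e$ to $d$. The formula $\phi_2^i(d)$ says that $d$ contains every such $c$. Condition (2) holds, as the clause about functions reads
\[
(\forall x\in e\,\exists y\in d.\ (x,y)\in c\land\forall z.\,((x,z)\in c\to z=y))\land\forall z\in c\,\exists x\in e\,\exists y\in d.\ z=(x,y).
\]
By its axiom, $V_i$ is included in every $d$ with $\phi_2^i(d)$. Since $\phi_1^i$ is monotone in $d$, the axiom then gives $\phi_2^i(V_i)$. Thus $V_i$ is the least such $d$, and (3) holds.

\begin{lemma}\label{termfree}
In a comprehension theory, every formula is equivalent to a term-free one.
\end{lemma}
\begin{proof}
The formula $b=t_A(\vec a)$ is equivalent to $\forall c.\,c\in b\iffl\phi_A(c,\vec a)$, with $\chi$ in place of $\phi_A$ for a recursive constant. Eliminate the symbols by induction on their levels.
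\end{proof}

A \emph{comprehension sentence} is a sentence $\forall\vec a\,\exists d\,\forall c.\ c\in d\iffl\phi(c,\vec a)$ of the language of \izfr. Given any set of these, add a symbol for each, and close the language under the formation of $S_\phi$ and $R_\phi$. The result is a comprehension theory and a definitional extension of \izfr\ with the given sentences. We identify the two theories.

\subsection{Large sets}

In this subsection we work in \izfr. As in \cite{Moc07}, a set $d$ is \emph{inaccessible} if $\phi^1_2(d)$. That is, $d$ is transitive, contains $\omega$, is closed under $\bigcup$ and $P$, and contains every function from an element of $d$ to $d$. Such a set contains all subsets of its elements. Hence it contains the ranges of these functions and is closed under pairs and products.

For a formula $D(d)$, possibly with parameters, let $\bigcap D$ be the class of all $c$ such that $\forall d.\,D(d)\to c\in d$. We do not assume that any $d$ satisfies $D$.

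\begin{definition}
A formula $K(d,\vec a)$ is a \emph{closure property} if for every formula $D$, \izfr\ proves: if $\forall d.\,D(d)\to K(d,\vec a)$ and $\bigcap D$ is a set, then $K(\bigcap D,\vec a)$. We then call $\forall\vec a\,\exists d.\,K(d,\vec a)$ a \emph{closure axiom}.
\end{definition}

\begin{lemma}\label{closure}
Every closure axiom is equivalent over \izfr\ to a comprehension sentence.
\end{lemma}
\begin{proof}
Fix $\vec a$. If some $d$ satisfies $K$, then $\bigcap K$ is a set by Separation. If $\bigcap K$ is a set, then it satisfies $K$.
\end{proof}

\begin{lemma}\label{mahlo}
Conjunctions of closure properties are closure properties. So are:
\begin{enumerate}
\item $\forall c.\,\theta(c,d)\to c\in d$, if $\theta$ is provably monotone in $d$. In particular, so are ``$a\in d$'' and ``$d$ is inaccessible''.
\item The following formula $K^+(d)$, if $K$ is a closure property: $d$ is inaccessible, and for every $f:d\to d$ there is $b\in d$ which satisfies $K$ and is closed under $f$.
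\end{enumerate}
\end{lemma}
\begin{proof}
The claim about conjunctions is immediate. Let $e=\bigcap D$ be a set. For (1), suppose $\theta(c,e)$. If $D(d)$, then $e\subseteq d$, so $\theta(c,d)$ and $c\in d$. Thus $c\in e$.

For (2), $e$ is inaccessible by (1). Take $f:e\to e$, and for an arbitrary set $x$ let $\bar f(x)=\bigcup\{y\mid(x,y)\in f\}$. Then $\bar f$ extends $f$. Moreover $\bar f(x)\in e$ for all $x$, because $\{(0,y)\mid(x,y)\in f\}$ is a function from $\{z\in1\mid x\in e\}\in e$ to $e$.

Let $E(b)$ say that $b$ satisfies $K$ and is closed under $\bar f$. If $D(d)$, then $\bar f$ maps $d$ to $d$, so there is $b\in d$ with $E(b)$, and $\bigcap E\subseteq b\subseteq d$. Hence $\bigcap E\subseteq e$, and $b_0=\bigcap E$ is a set. It satisfies $K$ and is closed under $\bar f$. Whenever $D(d)$, we have seen that $b_0$ is a subset of an element of $d$, so $b_0\in d$. Therefore $b_0\in e$.
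\end{proof}

Let $K_0$ be inaccessibility and let $K_{n+1}=K_n^+$. We call the sets satisfying $K_n$ \emph{$n$-Mahlo}. In ZFC the $0$-Mahlo and $1$-Mahlo sets are the levels $\mathbf V_\kappa$ of the cumulative hierarchy for inaccessible and Mahlo $\kappa$, respectively. The two lemmas give:

\begin{corollary}\label{mahloax}
For each $n\geq0$, the statements ``there is an $n$-Mahlo set'' and ``every set belongs to an $n$-Mahlo set'' are equivalent to comprehension sentences.
\end{corollary}

Closure axioms reach much higher. For any formula $\Phi$, consider the statement ``there is an inaccessible $d$ which contains every inaccessible $c\subseteq d$ with $\lnot\Phi(c)$''. It is a closure axiom by Lemma \ref{mahlo}(1). Since $d\notin d$, such a $d$ satisfies $\lnot\lnot\Phi(d)$. In ZFC the axiom just says that some inaccessible set satisfies $\Phi$. Here $\Phi(d)$ may say that the rank of $d$ is measurable, supercompact or huge.

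\subsection{Extensions of ZF}

Let $S$ be any classical extension of ZF in the language of ZF. Let $S^c$ be \izfr\ with all comprehension sentences provable in $S$.

\begin{thm}\label{sc}
Every term-free theorem of $S^c$ is a theorem of $S$. Conversely:
\begin{enumerate}
\item if $S$ proves a sentence $\phi$, then $S^c\vdash\lnot\lnot\phi$;
\item every closure axiom provable in $S$ is provable in $S^c$;
\item every $\Pi^0_2$ sentence provable in $S$ is provable in $S^c$.
\end{enumerate}
\end{thm}
\begin{proof}
The first claim is clear, and (2) follows from Lemma \ref{closure}. For (1), $S$ proves that $\{c\mid\lnot\phi\}$ is a set. In $S^c$, $\lnot\phi$ would make this set a member of itself, contrary to $\in$-induction.

For (3), let $S\vdash\forall n\,\exists m.\,Q(n,m)$ with $Q$ primitive recursive. Let $L(n,m)$ say that $m$ is the least number with $Q(n,m)$. Then $S$, and hence $S^c$, proves that
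\[
t(n,k)=\{c\mid n,k\in\omega\land\forall m\in\omega.\ L(n,m)\to c\in m-k\}
\]
is a set, where subtraction is truncated at $0$. Work in $S^c$ and fix $n\in\omega$. Suppose that $Q(n,i)$ fails for all $i\leq k$. Any $m$ with $L(n,m)$ then exceeds $k$ and satisfies $t(n,k+1)=m-(k+1)\in m-k$. Thus $t(n,k+1)\in t(n,k)$. Now we prove
\[
\forall k\in\omega.\ x=t(n,k)\land(\forall i<k.\,\lnot Q(n,i))\to\exists m.\,Q(n,m)
\]
by $\in$-induction on $x$: either $Q(n,k)$ holds, or the inductive hypothesis applies to $t(n,k+1)$. The case $x=t(n,0)$, $k=0$ is the claim.
\end{proof}

\section{The theory $T_I$}\label{int}

From now on $T$ is a comprehension theory. Following \cite{Moc07,Fri73b}, we replace Extensionality and the Leibniz axiom by definitions. The theory $T_I$ has the function symbols of $T$, a further relation symbol $\ini$, and these axioms:
\begin{itemize}
\item (IN) $\forall a,b.\ a\in b\iffl\exists c.\ c\ini b\land a=c$;
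\item (EQ) $\forall a,b.\ a=b\iffl\forall d.\ (d\ini a\to d\in b)\land(d\ini b\to d\in a)$;
\item (A) $\forall\vec a,c.\ c\ini t_A(\vec a)\iffl\phi_A(c,\vec a)$, for each symbol $t_A$;
\item (IND$_\phi$) with $\forall b\ini a$ in place of $\forall b\in a$, for all formulas $\phi$.
\end{itemize}

\begin{lemma}\label{same}
Reading $\ini$ as $\in$ turns the axioms of $T_I$ into theorems of $T$. The theories $T$ and $T_I$ prove the same formulas without $\ini$.
\end{lemma}
\begin{proof}
The first claim is immediate. It remains to derive the axioms of $T$ in $T_I$, which we do as in \cite[Section 4]{Moc07}.

Induction on $\ini$ gives $a=a$, so $\ini$ implies $\in$. Symmetry of $=$ is clear. For transitivity, use induction on the middle set. If $a=b=c$ and $d\ini a$, there are $e\ini b$ and $f\ini c$ with $d=e=f$. The hypothesis for $e$ gives $d=f$, so $d\in c$. The other half is symmetric. By (IN) and (EQ) it follows that $\in$ respects $=$ on both sides and that (EXT) holds.

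Next, each symbol respects $=$, by induction on its level. For constants there is nothing to show. Otherwise $\phi_A$ contains only lower symbols and no $\ini$, so it satisfies the Leibniz axiom by induction on formulas. Hence equal arguments give values of $t_A$ with the same $\ini$-members, and these values are equal by (EQ). This proves (L$_\phi$) for all $\phi$ without $\ini$.

By (IN) and the Leibniz axiom for $\phi_A$, the axiom (A) holds with $\in$. Finally, $\forall b\ini a.\,\phi$ implies $\forall b\in a.\,\phi$ by (IN) and (L$_\phi$), so $\in$-induction follows from $\ini$-induction.
\end{proof}

\begin{definition}
A \emph{fragment} $F$ of $T$ is given by a set of function symbols, which contains with each $t_A$ all the symbols of $\phi_A$, and by a set of instances of (IND) of $T_I$ over these symbols. Its axioms are these instances, (IN), (EQ), and (A) for its symbols. It is \emph{finite} if both sets are finite.
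\end{definition}

Since levels are natural numbers, every proof in $T_I$ lies in a finite fragment.

\section{The $\lambda T$ calculus}\label{calc}

For $T=\izfo$, the calculus below is the calculus $\lambda Z_\omega$ of \cite{Moc07}, up to notation.

\subsection{Terms and reduction}

Each of the axioms (IN), (EQ) and (A) has the form $\forall\vec a.\ \alpha_{\pl{ax}}(\vec a)\iffl\phi_{\pl{ax}}(\vec a)$ with $\alpha_{\pl{ax}}$ atomic, and contributes two constructors, $\pl{axRep}$ and $\pl{axProp}$. With $x$ ranging over proof variables, the values and the lambda terms are:
\begin{align*}
v::={}&\lambda x:\phi.\,M\mid\lambda a.\,M\mid\langle M,N\rangle\mid\pl{inl}(M)\mid\pl{inr}(M)\mid[t,M]\mid\pl{axRep}(\vec t,M)\\
M::={}&x\mid v\mid M\,N\mid M\,t\mid\pl{fst}(M)\mid\pl{snd}(M)\mid\pl{case}(M,x:\phi.\,N,x:\psi.\,O)\\
&\mid\lets{a,x:\phi}{M}{N}\mid\pl{magic}(M)\mid\pl{axProp}(\vec t,M)\mid\pl{ind}_\phi(M,\vec t)
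\end{align*}
We identify $\alpha$-equivalent terms and often omit the annotations. The reduction rules are:
\begin{gather*}
(\lambda x.\,M)\,N\to M[x:=N]\qquad(\lambda a.\,M)\,t\to M[a:=t]\\
\pl{fst}(\langle M,N\rangle)\to M\qquad\pl{snd}(\langle M,N\rangle)\to N\\
\pl{case}(\pl{inl}(M),x.N,x.O)\to N[x:=M]\qquad\pl{case}(\pl{inr}(M),x.N,x.O)\to O[x:=M]\\
\lets{a,x}{[t,M]}{N}\to N[a:=t][x:=M]\qquad\pl{axProp}(\vec t,\pl{axRep}(\vec t,M))\to M\\
\pl{ind}_\phi(M,\vec t)\to\lambda c.\,M\,c\,(\lambda b.\,\lambda x:b\ini c.\ \pl{ind}_\phi(M,\vec t)\,b)
\end{gather*}
They may be applied in the evaluation contexts
\begin{align*}
\mathcal E::={}&[\,]\mid\mathcal E\,M\mid\mathcal E\,t\mid\pl{fst}(\mathcal E)\mid\pl{snd}(\mathcal E)\mid\pl{case}(\mathcal E,x.N,x.O)\\
&\mid\lets{a,x}{\mathcal E}{N}\mid\pl{magic}(\mathcal E)\mid\pl{axProp}(\vec t,\mathcal E).
\end{align*}
Reduction is deterministic, and values do not reduce. We write $M\downarrow v$, and say that $M$ \emph{normalizes}, if $M$ reduces to the value $v$ in finitely many steps.

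\subsection{Types}

The logical rules are:
\begin{gather*}
\frac{}{\Gamma,x:\phi\vdash x:\phi}\qquad
\frac{\Gamma,x:\phi\vdash M:\psi}{\gp\lambda x:\phi.\,M:\phi\to\psi}\qquad
\frac{\gp M:\phi\to\psi\quad\gp N:\phi}{\gp M\,N:\psi}\\[1ex]
\frac{\gp M:\phi\quad\gp N:\psi}{\gp\langle M,N\rangle:\phi\land\psi}\qquad
\frac{\gp M:\phi\land\psi}{\gp\pl{fst}(M):\phi}\qquad
\frac{\gp M:\phi\land\psi}{\gp\pl{snd}(M):\psi}\\[1ex]
\frac{\gp M:\phi}{\gp\pl{inl}(M):\phi\lor\psi}\qquad
\frac{\gp M:\psi}{\gp\pl{inr}(M):\phi\lor\psi}\qquad
\frac{\gp M:\bot}{\gp\pl{magic}(M):\phi}\\[1ex]
\frac{\gp M:\phi\lor\psi\quad\Gamma,x:\phi\vdash N:\theta\quad\Gamma,x:\psi\vdash O:\theta}{\gp\pl{case}(M,x:\phi.\,N,x:\psi.\,O):\theta}\\[1ex]
\frac{\gp M:\phi}{\gp\lambda a.\,M:\forall a.\,\phi}\ a\notin FV(\Gamma)\qquad
\frac{\gp M:\forall a.\,\phi}{\gp M\,t:\phi[a:=t]}\\[1ex]
\frac{\gp M:\phi[a:=t]}{\gp[t,M]:\exists a.\,\phi}\qquad
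\frac{\gp M:\exists a.\,\phi\quad\Gamma,x:\phi\vdash N:\psi}{\gp\lets{a,x:\phi}{M}{N}:\psi}\ a\notin FV(\Gamma,\psi)
\end{gather*}
The rules for the axioms are:
\begin{gather*}
\frac{\gp M:\phi_{\pl{ax}}(\vec t)}{\gp\pl{axRep}(\vec t,M):\alpha_{\pl{ax}}(\vec t)}\qquad
\frac{\gp M:\alpha_{\pl{ax}}(\vec t)}{\gp\pl{axProp}(\vec t,M):\phi_{\pl{ax}}(\vec t)}\\[1ex]
\frac{\gp M:\forall c.\,(\forall b.\,b\ini c\to\phi(b,\vec t))\to\phi(c,\vec t)}{\gp\pl{ind}_\phi(M,\vec t):\forall a.\,\phi(a,\vec t)}
\end{gather*}
We write $\vdash_F$ when only the symbols and axioms of the fragment $F$ are used. We say that $\lambda T$ \emph{normalizes} if $M$ normalizes whenever $\vdash M:\phi$. Such $M$ and $\phi$ may have free first-order variables.

\subsection{Properties}

\begin{lemma}\label{syntax}
The following hold for every fragment $F$. For finite $F$ they are provable in HA.
\begin{enumerate}
\item Typing is preserved by substitution of terms for first-order variables and of suitably typed lambda terms for proof variables.
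\item If $\Gamma\vdash_FM:\phi$ and $M\to N$, then $\Gamma\vdash_FN:\phi$.
\item No value has type $\bot$. A value of type $\phi\lor\psi$ is $\pl{inl}(N)$ with $N:\phi$ or $\pl{inr}(N)$ with $N:\psi$. A value of type $\exists a.\,\phi$ is $[t,N]$ with $N:\phi[a:=t]$.
\item $F$ proves $\phi$ if and only if $\vdash_FM:\phi$ for some $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are the lemmas of \cite[Section 5.4]{Moc07}, whose proofs do not depend on the formulas $\phi_A$. Part (1) is an induction on derivations, and (3) is read off the rules. In (2), the logical redexes are handled by (1). An $\pl{axProp}$ redex reduces to the premise of its $\pl{axRep}$, which has the same type. In the reduct of $\pl{ind}_\phi(M,\vec t)$, the last argument has type $\forall b.\,b\ini c\to\phi(b,\vec t)$, as required. For (4), the logical rules are those of natural deduction, and each axiom is interderivable with its rules.
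\end{proof}

\section{Realizability}\label{real}

In this section we fix a finite fragment $F$ and work in \izfr. Terms, formulas and typings are those of $F$, coded by natural numbers. Terms may have free variables.

\begin{definition}
For terms $s,t$, let $s\prec t$ mean that $\vdash_FM:s\ini t$ for some $M$. We call $F$ \emph{well-founded} if every set $X$ of terms satisfying $\forall t.\,(\forall s\prec t.\,s\in X)\to t\in X$ contains all terms.
\end{definition}

\emph{Throughout this section we assume that $F$ is well-founded.} By Separation we have $\prec$-induction for all formulas. We can also define functions by $\prec$-recursion. This needs only Replacement, since the partial solution on the terms hereditarily below a given term is unique.

\subsection{Names}

By $\prec$-recursion define
\begin{align*}
D_t&=\{(v,C)\mid v\text{ is a value and, for some }s\prec t,\ C\in\vl_s\text{ and }\vdash_Fv:s\ini t\},\\
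\vl_t&=\{t\}\times P(D_t).
\end{align*}
A \emph{name} is an element of $\vl=\bigcup_t\vl_t$. By Replacement, $\vl$ is a set. For a name $B=(t,X)$ we write $|B|=t$ and $\hat B=X$. Every term $t$ has a name, for example $(t,\emptyset)$.

The following observation takes the place of all the rank estimates in \cite{Moc07}.

\begin{lemma}\label{name}
Let $X$ be any class of pairs $(v,C)$, where $C$ is a name and $v$ is a value with $\vdash_Fv:|C|\ini t$. Then $X$ is a set and $(t,X)$ is a name.
\end{lemma}
\begin{proof}
The typing of $v$ shows that $|C|\prec t$. Hence $X\subseteq D_t$.
\end{proof}

\subsection{Realizability relation}

An \emph{interpretation} consists of:
\begin{itemize}
\item for each relation symbol $r$ and all names $B,C$, a set $\sem r(B,C)$ of values of type $|B|\mathrel r|C|$;
\item for some of the symbols $t_A$, a function $\sem{t_A}$ from tuples of names to names, with $|\sem{t_A}(\vec B)|=t_A(|\vec B|)$.
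\end{itemize}
An \emph{environment} $\rho$ maps the first-order variables to names. We write $t[\rho]$ and $\phi[\rho]$ for the result of simultaneously substituting $|\rho(a)|$ for each free variable $a$. If the symbols of $t$ are interpreted, then $t$ denotes a name $\sem t_\rho$ in the usual way, and $|\sem t_\rho|=t[\rho]$.

\begin{definition}
Suppose that the symbols of $\phi$ are interpreted. Then $M\rrho\phi$ means that $\vdash_FM:\phi[\rho]$ and $M\downarrow v$, where $v$ satisfies the condition for $\phi$ below.
\begin{itemize}
\item $\bot$: no value satisfies it.
\item $s\mathrel rt$: $v\in\sem r(\sem s_\rho,\sem t_\rho)$.
\item $\phi_1\land\phi_2$: $v=\langle N_1,N_2\rangle$ with $N_1\rrho\phi_1$ and $N_2\rrho\phi_2$.
\item $\phi_1\lor\phi_2$: $v=\pl{inl}(N)$ with $N\rrho\phi_1$, or $v=\pl{inr}(N)$ with $N\rrho\phi_2$.
\item $\phi_1\to\phi_2$: $v=\lambda x.\,N$, and $N[x:=O]\rrho\phi_2$ whenever $O\rrho\phi_1$.
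\item $\forall a.\,\psi$: $v=\lambda a.\,N$, and $N[a:=|B|]\Vdash_{\rho[a:=B]}\psi$ for all names $B$.
\item $\exists a.\,\psi$: $v=[\,|B|,N]$ and $N\Vdash_{\rho[a:=B]}\psi$ for some name $B$.
\end{itemize}
\end{definition}

Environments form a set, so this is an ordinary recursion on formulas inside \izfr. We write $M\Vdash\phi(\vec B)$ when the free variables of $\phi$ are sent to $\vec B$.

\begin{lemma}\label{basic}
For every interpretation:
\begin{enumerate}
\item $M\rrho\phi$ depends only on the meanings of the free variables and symbols of $\phi$.
\item $M\rrho\phi[a:=t]$ if and only if $M\Vdash_{\rho[a:=\sem t_\rho]}\phi$.
\item If $\vdash_FM:\phi[\rho]$ and $M\to^*N$, then $M\rrho\phi$ if and only if $N\rrho\phi$.
\item If $M\rrho\phi\to\psi$ and $N\rrho\phi$, then $M\,N\rrho\psi$. If $M\rrho\forall a.\,\phi$, then $M\,|B|\Vdash_{\rho[a:=B]}\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
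Parts (1) and (2) are inductions on terms and formulas. In (2) the two required types agree because $|\sem t_\rho|=t[\rho]$. Part (3) follows from determinism and Lemma \ref{syntax}(2). Part (4) follows from (3) by reducing $M$ to an abstraction.
\end{proof}

\subsection{The model}

\begin{lemma}\label{model}
There is an interpretation of all symbols of $F$ with the following property. For each axiom $\pl{ax}$ among \textup{(IN)}, \textup{(EQ)} and \textup{(A)} and all names $\vec B$, the values realizing $\alpha_{\pl{ax}}(\vec B)$ are exactly the terms $\pl{axRep}(|\vec B|,N)$ with $N\Vdash\phi_{\pl{ax}}(\vec B)$.
\end{lemma}
\begin{proof}
Recall that a monotone map $G:P(W)\to P(W)$ has a fixed point, namely the intersection of all $Y\subseteq W$ with $G(Y)\subseteq Y$. The usual proof is intuitionistic.

First let $\sem{\ini}(C,B)=\{v\mid(v,C)\in\hat B\}$.

Next let $W$ be the set of all $(r,v,B,C)$ such that $r$ is $\in$ or $=$, $B$ and $C$ are names, and $v$ is a value of type $|B|\mathrel r|C|$. A subset $Y$ of $W$ is an interpretation of these two symbols. Let $G(Y)$ consist of the tuples
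\begin{align*}
&({\in},\pl{inRep}(|B|,|C|,N),B,C)\quad\text{with }N\Vdash\phi_{\pl{in}}(B,C),\\
&({=},\pl{eqRep}(|B|,|C|,N),B,C)\quad\text{with }N\Vdash\phi_{\pl{eq}}(B,C),
\end{align*}
where realizability is computed from $Y$. Realizers are typed, so $G(Y)\subseteq W$. The formulas $\phi_{\pl{in}}$ and $\phi_{\pl{eq}}$ have no function symbols, and only $\ini$ occurs in their antecedents. So $G$ is monotone. Interpret $\in$ and $=$ by a fixed point of $G$. This settles (IN) and (EQ).

Now interpret the finitely many function symbols in order of their levels. If $t_A$ is not a recursive constant, the symbols of $\phi_A$ are already interpreted, and we put
\[
\sem{t_A}(\vec B)=\bigl(t_A(|\vec B|),\ \{(\pl{axRep}(|C|,|\vec B|,N),C)\mid N\Vdash\phi_A(C,\vec B)\}\bigr).
\]
Here $N$ has type $\phi_A(|C|,|\vec B|)$, so the displayed value has type $|C|\ini t_A(|\vec B|)$. By Lemma \ref{name} we have defined a name, and it has the required property.

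If $t_A$ is a recursive constant, define for $X\subseteq D_{t_A}$
\[
G_A(X)=\{(\pl{axRep}(|C|,N),C)\mid N\Vdash\theta_A(C,(t_A,X))\}.
\]
As before, $G_A(X)\subseteq D_{t_A}$. By the case (IN), the realizers of $B\in(t_A,X)$ are determined by those of $\exists c.\ c\ini(t_A,X)\land B=c$, and they increase with $X$. By Definition \ref{ct}(2), induction on $\theta_A$ now shows that $G_A$ is monotone. Let $\sem{t_A}=(t_A,X)$ for a fixed point $X$.

By Lemma \ref{basic}(1), interpreting later symbols does not disturb the earlier ones.
\end{proof}

\section{Normalization}\label{secnorm}

\begin{thm}[\izfr]\label{adequacy}
If $F$ is a well-founded finite fragment and $\vdash_FM:\phi$, then $M$ normalizes.
\end{thm}
\begin{proof}
Use the interpretation of Lemma \ref{model}. Suppose that $\Gamma\vdash_FM:\theta$, that $\rho$ is an environment, and that $\sigma(x)\rrho\phi$ for every $x:\phi$ in $\Gamma$. Let $M'$ be obtained from $M$ by simultaneously substituting $|\rho(a)|$ for each $a$ and $\sigma(x)$ for each $x$. We show $M'\rrho\theta$ by induction on the derivation, for all $\rho$ and $\sigma$. All the typing requirements hold by Lemma \ref{syntax}(1), and we use Lemma \ref{basic}(3) tacitly. Consider the last rule.
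\begin{itemize}
\item A variable realizes its type by assumption. For $\pl{magic}(M)$, the inductive hypothesis $M'\rrho\bot$ is absurd.
\item For pairs and injections, the claim is the inductive hypothesis. For $\pl{fst}(M)$ we have $M'\downarrow\langle N_1,N_2\rangle$, and $\pl{fst}(M')$ reduces to the realizer $N_1$. The case of $\pl{snd}$ is symmetric.
\item For $\lambda x:\phi.\,M$, take $O\rrho\phi$ and apply the hypothesis with $\sigma[x:=O]$.
\item For $\lambda a.\,M$, take a name $B$ and apply the hypothesis with $\rho[a:=B]$. As $a\notin FV(\Gamma)$, $\sigma$ still realizes $\Gamma$.
\item For $M\,N$, use Lemma \ref{basic}(4). For $M\,t$ and $[t,M]$, use the name $\sem t_\rho$ and Lemma \ref{basic}(2),(4).
\item For $\pl{case}(M,x.N,x.O)$, the term $M'$ reduces to an injection of a realizer $M_1$ of one disjunct. The whole term reduces to the corresponding branch, to which we apply the hypothesis with $\sigma[x:=M_1]$.
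\item For $\lets{a,x:\phi}{M}{N}$, we have $M'\downarrow[\,|B|,M_1]$ with $M_1\Vdash_{\rho[a:=B]}\phi$. The whole term reduces to the instance of $N$ given by $\rho[a:=B]$ and $\sigma[x:=M_1]$. Since $a\notin FV(\Gamma,\theta)$, the hypothesis and Lemma \ref{basic}(1) give the claim.
\item For $\pl{axRep}(\vec t,M)$, we have $M'\Vdash\phi_{\pl{ax}}(\sem{\vec t\,}_\rho)$, and Lemma \ref{model} applies.
\item For $\pl{axProp}(\vec t,M)$, Lemma \ref{model} gives $M'\downarrow\pl{axRep}(\vec t[\rho],N)$ with $N\rrho\phi_{\pl{ax}}(\vec t)$. The whole term reduces to $N$.
\item For $\pl{ind}_\phi(M,\vec t)$, write $\phi(C)$ for $\phi(C,\sem{\vec t\,}_\rho)$, and let
\[
J=\pl{ind}_\phi(M',\vec t[\rho]),\qquad O_s=\lambda b.\,\lambda x:b\ini s.\ J\,b.
\]
Since $J\to\lambda c.\,M'\,c\,O_c$, it suffices to show that $M'\,s\,O_s\Vdash\phi(C)$ for all terms $s$ and all $C\in\vl_s$. We use $\prec$-induction on $s$. By the hypothesis on $M'$ and Lemma \ref{basic}(4), we need only $O_s\Vdash\forall b.\,b\ini C\to\phi(b)$. Suppose $N\Vdash B\ini C$. Then $N$ has type $|B|\ini s$, so $|B|\prec s$. Thus $M'\,|B|\,O_{|B|}$ realizes $\phi(B)$, and so does $J\,|B|$, which reduces to it.
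\end{itemize}
Finally, for empty $\Gamma$ take $\rho(a)=(a,\emptyset)$. Then $M'=M$, so $M$ normalizes.
\end{proof}

So far we have not used the truth of any axiom of $T$ beyond \izfr. These axioms are needed only to prove well-foundedness. We use the standard method of partial truth definitions \cite{KL68,Tro73}. An \emph{assignment} $\eta$ is a function whose domain is the set of first-order variables.

\begin{lemma}\label{refl}
Let $F$ be a finite fragment of $T$ and let $k\in\mathbb N$. There are a definable operation $\pl{val}$ and a formula $\pl{Sat}$ such that $T$ proves the following, for all assignments $\eta$, terms $s,t$ of $F$ and formulas $\theta$ of $F$ of depth at most $k$:
\begin{enumerate}
\item $\pl{Sat}(s\ini t,\eta)\iffl\pl{val}(s,\eta)\in\pl{val}(t,\eta)$;
\item $\pl{Sat}(\theta[a:=s],\eta)\iffl\pl{Sat}(\theta,\eta[a:=\pl{val}(s,\eta)])$;
\item if $\vdash_FM:\theta$ for some $M$, then $\pl{Sat}(\theta,\eta)$.
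\end{enumerate}
For each particular formula $\phi(\vec a)$ of $F$ of depth at most $k$ and without $\ini$, $T$ also proves $\pl{Sat}(\phi,\eta)\iffl\phi(\eta(\vec a))$.
\end{lemma}
\begin{proof}
Increase $k$ so that it bounds the depths of the axioms of $F$. The equations
\[
\pl{val}(a,\eta)=\eta(a),\qquad\pl{val}(t_A(\vec s),\eta)=t_A(\pl{val}(\vec s,\eta))
\]
can be written as one formula, since $F$ has finitely many symbols. By induction on $t$, $T$ proves that exactly one function on the subterms of $t$ satisfies them. This defines $\pl{val}$.

For atomic formulas, define $\pl{Sat}$ from $\pl{val}$, reading $\ini$ as $\in$, and let $\pl{Sat}(\bot,\eta)$ be false. Pass from depth $j$ to depth $j+1$ by cases on the main connective, using Tarski's clauses. The case distinction is decidable. After $k$ steps we have a formula satisfying Tarski's clauses up to depth $k$. Part (1) holds by definition. Part (2), the last claim, and the fact that only the free variables of $\theta$ matter follow by induction on the depth.

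For (3), argue in $T$. By Lemma \ref{syntax}(4) and cut elimination, the sequent with the axioms of $F$ on the left and $\theta$ on the right has a derivation whose formulas have depth at most $k$. By induction on this derivation, every assignment satisfying the left side of one of its sequents satisfies the right side. By Tarski's clauses and Lemma \ref{same}, every assignment satisfies each of the finitely many axioms of $F$.
\end{proof}

\begin{thm}\label{internal}
For every finite fragment $F$ of $T$, the theory $T$ proves that $F$ is well-founded and that $M$ normalizes whenever $\vdash_FM:\phi$.
\end{thm}
\begin{proof}
Work in $T$, and let $\eta$ be constantly $\emptyset$. By Lemma \ref{refl}, $s\prec t$ implies $\pl{val}(s,\eta)\in\pl{val}(t,\eta)$. Let $X$ be as in the definition of well-foundedness. By $\in$-induction on $x$, every term $t$ with $\pl{val}(t,\eta)=x$ belongs to $X$. Thus $F$ is well-founded. Since $T$ contains \izfr, Theorem \ref{adequacy} applies.
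\end{proof}

In particular, \izfo\ itself proves each instance of the normalization theorem of \cite{Moc07}. Neither excluded middle nor Collection is needed. We can now prove the main results.

\begin{thm}[Normalization]\label{norm}
For every comprehension theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is $1$-consistent;
\item $\lambda T$ normalizes;
\item $T$ is consistent and has NEP.
\end{enumerate}
They imply that $T$ has DP.
\end{thm}
\begin{proof}
Assume (1) and let $\vdash M:\phi$. The derivation lies in a finite fragment, so $T$ proves that $M$ normalizes. This is a $\Sigma^0_1$ sentence, hence true. So (2) holds.

Assume (2). By Lemma \ref{syntax}, every fragment is consistent and has DP. By Lemma \ref{same}, the same holds for $T$. We derive (1) by a self-referential argument in the manner of \cite{Fri75}. Suppose $T\vdash\exists n.\,Q(n)$, where $Q$ is primitive recursive and always false. Take a recursively enumerable fragment $F$ which proves this and contains $(\izfr)_I$. Let $\pl{Prf}$ be a primitive recursive proof predicate for $F$. Choose a sentence $\gamma$ provably equivalent to
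\[
\exists n.\ (Q(n)\lor\pl{Prf}(n,\lnot\gamma))\land\forall m\leq n.\,\lnot\pl{Prf}(m,\gamma).
\]
In $F$ there is a least $n$ satisfying the first conjunct, and $\gamma$ is equivalent to the second conjunct for that $n$. So $F\vdash\gamma\lor\lnot\gamma$, and $F$ proves one of the two. If $F\vdash\lnot\gamma$, then by consistency the displayed $\Sigma^0_1$ sentence is true, so $F\vdash\gamma$. If $m$ is a proof of $\gamma$, then $F$ refutes the first conjunct for each $n<m$ and the second for all $n\geq m$, so $F\vdash\lnot\gamma$. Both cases contradict consistency.

Clearly (3) implies (1). Finally, assume (1) and let $T\vdash\exists c\in\omega.\,\phi(c)$. Take a finite fragment $F$ which proves this sentence, the axiom (L$_\phi$), and the following two theorems of $T_I$:
\begin{gather*}
\forall c\in\omega.\ c=0\lor\exists b.\ b\ini c\land b\in\omega\land c=S(b),\\
\forall c,b,e.\ c=S(b)\land b=e\to c=S(e).
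\end{gather*}
Work in $T$. If $F\vdash t\in\omega$, then by Theorem \ref{internal} and Lemma \ref{syntax}, either $F\vdash t=0$, or $F\vdash s\in\omega\land t=S(s)$ for some $s\prec t$. By $\prec$-induction, $F\vdash t=\bar n$ for some $n$. Normalization also gives a term $t$ with $F\vdash t\in\omega\land\phi(t)$. Thus $T$ proves the $\Sigma^0_1$ sentence ``$F\vdash\phi(\bar n)$ for some $n$''. By (1) this sentence is true, which shows (3).
\end{proof}

The existence properties need no hypothesis, because $T$ can define the value of the term that normalization produces.

\begin{thm}[Term and Set Existence Properties]\label{ep}
Every comprehension theory has TEP and SEP with parameters.
\end{thm}
\begin{proof}
Let $T\vdash\exists b.\,\phi(\vec a,b)$. Choose a finite fragment $F$ and $M$ with $\vdash_FM:\exists b.\,\phi$. Apply Lemma \ref{refl} with $k$ the depth of $\phi$. Let $\eta_{\vec a}$ send the parameter variables to the sets $\vec a$ and all other variables to $\emptyset$. Let $\psi(\vec a,b)$ be the formula
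\[
\text{there are $s$ and $N$ such that $M\downarrow[s,N]$ and $b=\pl{val}(s,\eta_{\vec a})$.}
\]
Work in $T$. By Theorem \ref{internal} and Lemma \ref{syntax}, $M\downarrow[s,N]$ for some $s,N$ with $\vdash_FN:\phi[b:=s]$. Reduction is deterministic, so exactly one $b$ satisfies $\psi(\vec a,b)$. Lemma \ref{refl} gives $\pl{Sat}(\phi[b:=s],\eta_{\vec a})$, and hence $\phi(\vec a,\pl{val}(s,\eta_{\vec a}))$. Thus $\psi$ implies $\phi$.

By Lemma \ref{termfree}, $\psi$ has a term-free equivalent, which shows SEP. For TEP take the term $\bigcup R_{\psi'}(\{\emptyset,\emptyset\},\vec a)$, where $\psi'(x,b,\vec a)$ is $\psi(\vec a,b)$.
\end{proof}

When $T$ is $1$-consistent, a witnessing term can also be found by simply evaluating $M$.

\begin{corollary}
For each $n\geq0$, \izfr\ with the axiom ``every set belongs to an $n$-Mahlo set'' has TEP and SEP. If ZF with this axiom is $1$-consistent, then the calculus normalizes and DP and NEP hold.
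\end{corollary}
\begin{proof}
Combine Corollary \ref{mahloax} with Theorems \ref{norm} and \ref{ep}.
\end{proof}

\begin{corollary}
For every extension $S$ of ZF, the theory $S^c$ has TEP and SEP, has the same $\Pi^0_2$ theorems as $S$, and becomes $S$ when excluded middle is added. Its calculus normalizes if and only if $S$ is $1$-consistent, and then $S^c$ has DP and NEP.
\end{corollary}
\begin{proof}
Combine Theorems \ref{sc}, \ref{norm} and \ref{ep}.
\end{proof}

\section{Inaccessible sets with Collection}\label{coll}

Our large sets are closed under functions. We now show that functions cannot be replaced by relations. Call an inaccessible set $u$ \emph{regular} if for every $e\in u$ and every set $r$,
\[
(\forall x\in e\,\exists y\in u.\,(x,y)\in r)\to\exists v\in u\,\forall x\in e\,\exists y\in v.\,(x,y)\in r.
\]
By Separation, a regular inaccessible set is a model of the Collection schema. Our first argument resembles Diaconescu's \cite{Dia75}.

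\begin{lemma}\label{em}
Suppose that a term-free extension of \izfr\ has SEP with parameters and proves that there is a regular inaccessible set. Then it proves excluded middle.
\end{lemma}
\begin{proof}
By SEP there is a definable regular inaccessible $u$. For a set $X$, apply regularity to $e=\{z\in1\mid\exists y\in u.\,y\in X\}$ and $r=1\times X$. We get $v\in u$ which meets $X$ if $u$ does. By SEP with parameters, there is a definable such $v(X)$.

Given $\phi$, let $w=v(u)$ and $X=\{y\in u\mid\phi\lor y=w\}$. Since $w\in X$, some $y\in v(X)$ satisfies $\phi\lor y=w$. If $y=w$, then $\phi$ would give $X=u$ and $w\in w$, so $\lnot\phi$.
\end{proof}

We next show that SEP fails even without parameters, and that one bounded instance of Collection is responsible. Consider the formulas
\begin{align*}
\pl{Sim}(Z)\equiv{}&\forall m,k\in\omega\,\forall z.\ (k,z)\in Z\land(m,k)\in E\to 0\in q\lor\exists w\in z.\,(m,w)\in Z,\\
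\chi(n,Z)\equiv{}&\pl{Sim}(Z)\land\exists z.\,(n,z)\in Z,
\end{align*}
with parameters $E$ and $q$. The variable $z$ can be bounded by $\bigcup\bigcup Z$. Let $\pl{Col}(u)$ be
\[
\forall E,q\in u.\ (\forall n\in\omega\,\exists Z\in u.\,\chi(n,Z))\to\exists v\in u\,\forall n\in\omega\,\exists Z\in v.\,\chi(n,Z).
\]
Every inaccessible model of Collection satisfies $\pl{Col}$.

We use the Heyting-valued universe $V^H$ over a complete Heyting algebra $H$ \cite{Gra79}. Its elements, the $H$-names, are functions from sets of $H$-names to $H$. All theorems of \izfc, that is, of IZF with Collection, have value $\|\phi\|=1$. Each set $x$ has a canonical $H$-name $\check x$. The name $\check\omega$ denotes $\omega$, canonical names commute with pairing, and $\|\check x=\check y\|=0$ for $x\neq y$. If $\|\exists!u.\,\psi(u)\|=1$, then $\|\psi(U)\|=1$ for some $U$. We omit checks on natural numbers.

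\begin{thm}[ZFC]\label{heyting}
For every term-free formula $\psi(u)$ there is $H$ such that the sentence ``exactly one $u$ satisfies $\psi$, and this $u$ is inaccessible and satisfies $\pl{Col}$'' does not have value $1$ in $V^H$.
\end{thm}
\begin{proof}
Suppose that it always has value $1$. Taking $H=\{0,1\}$, we see that $\psi$ defines $\mathbf V_\kappa$ for some inaccessible cardinal $\kappa$. Let $\mathbb B$ be the complete Boolean algebra adding a surjection $g:\omega\to\kappa$ by finite conditions. Let $b_{n,\alpha}\in\mathbb B$ be the value of $g(n)=\alpha$. For fixed $n$ these elements are pairwise disjoint with join $1$. For fixed $\alpha$ their join is also $1$.

Call the least element of $\mathbb B$ $p$, and form $H$ by adding a new element $0$ below it. This is a complete Heyting algebra, in which $\lnot p=0$. Every element is comparable with $p$, so a join is $>p$ only if one of its terms is. The map $H\to\{0,1\}$ which sends $h$ to $1$ exactly when $h\geq p$ preserves joins, meets and implication. Put $x^*=\{y^*\mid x(y)\geq p\}$, so that $(\check a)^*=a$. Induction on names and then on formulas gives
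\[
p\leq\|\phi(\vec x)\|\quad\text{if and only if}\quad\phi(\vec x^{\,*}).\tag{$*$}
\]
Take $U$ with $\|\psi(U)\|=1$. Then $U^*=\mathbf V_\kappa$. Let $q=\{(\check0,p)\}$, so that $q$ denotes a subset of $1$ and $\|0\in q\|=p$.

\emph{Step 1: $\|\check\alpha\in U\|=1$ for all $\alpha<\kappa$.} We use induction on $\alpha$ and reason in $V^H$, where we may assume $\check\alpha\subseteq U$. Write $x|q$ for $\{z\in x\mid0\in q\}$. By $(*)$, $0\in q$ implies $\check\alpha\in U$. So the constant function on $q$ with value $\check\alpha$ maps $q\in U$ to $U$. The union of its range, $\check\alpha|q$, therefore belongs to $U$. Hence so does
\[
e=\{x|q\mid x\in\check\alpha\}\subseteq P(\check\alpha|q).
\]
If $x,y\in\check\alpha$ and $x|q=y|q$, then $0\in q\to x=y$. We have $\lnot\lnot\,0\in q$, and equality on $\check\alpha$ is decidable, so $x=y$. Thus $x|q\mapsto x$ is a function from $e$ to $U$, and its range $\check\alpha$ belongs to $U$.

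\emph{Step 2: the premise of $\pl{Col}(U)$.} Define $H$-names $E$ and $Z_\alpha$, for $\alpha<\kappa$, of subsets of $\check\omega\times\check\omega$ and $\check\omega\times S(\check\alpha)$ by
\[
\|(m,k)\in E\|=\bigvee_{\gamma<\delta<\kappa}b_{m,\gamma}\land b_{k,\delta},\qquad\|(k,\check\beta)\in Z_\alpha\|=b_{k,\beta}\quad(\beta\leq\alpha).
\]
By Step 1 they belong to $U$ with value $1$. For $\beta\leq\alpha$ we have
\[
b_{k,\beta}\land\|(m,k)\in E\|\leq p\lor\bigvee_{\gamma<\beta}b_{m,\gamma}=\|0\in q\lor\exists w\in\check\beta.\,(m,w)\in Z_\alpha\|.
\]
Hence $\|\pl{Sim}(Z_\alpha)\|=1$ and $b_{n,\alpha}\leq\|\chi(n,Z_\alpha)\|$. Taking the join over $\alpha$ shows that the premise has value $1$.

\emph{Step 3: if $h=b_{k,\beta}\land\|\pl{Sim}(Z)\land(k,z)\in Z\|>p$, then $z^*$ has rank at least $\beta$.} We use induction on $\beta$. Take $\gamma<\beta$ and choose $m$ with $h'=h\land b_{m,\gamma}>p$. Then $h'\leq\|(m,k)\in E\|$, so
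\[
h'\leq p\lor\bigvee_w\|w\in z\land(m,w)\in Z\|.
\]
Thus $h'\land\|w\in z\land(m,w)\in Z\|>p$ for some $w$. By $(*)$, $w^*\in z^*$, and by the inductive hypothesis $w^*$ has rank at least $\gamma$. So the rank of $z^*$ exceeds every $\gamma<\beta$.

By Step 2 and $\pl{Col}(U)$, there is $v$ such that
\[
h=\|v\in U\land\forall n\in\omega\,\exists Z\in v.\,\chi(n,Z)\|>p.
\]
By $(*)$, $v^*$ has some rank $\beta<\kappa$. Choose $n$ with $h\land b_{n,\beta}>p$, and then $Z$ and $z$ with
\[
b_{n,\beta}\land\|Z\in v\land\pl{Sim}(Z)\land(n,z)\in Z\|>p.
\]
By $(*)$, $(n,z^*)\in Z^*\in v^*$. By Step 3, $z^*$ has rank at least $\beta$, a contradiction.
\end{proof}

Let $\izfc^+$ be \izfc\ with the axiom that every set belongs to a regular inaccessible set.

\begin{corollary}\label{nosep}
Assume that ZFC with a proper class of inaccessible cardinals is consistent. If a subtheory of $\izfc^+$ proves that some inaccessible set satisfies $\pl{Col}$, then it lacks SEP. Moreover, $\izfc^+$ does not prove that the least inaccessible set is a model of Collection.
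\end{corollary}
\begin{proof}
The least inaccessible set is definable. So by Theorem \ref{heyting}, it suffices to show from a proper class of inaccessible cardinals that the extra axiom of $\izfc^+$ has value $1$ in every $V^H$.

Given an $H$-name, take an inaccessible $\lambda$ such that it and $H$ lie in $\mathbf V_\lambda$. Let $W=V^H\cap\mathbf V_\lambda$ and $U=W\times\{1\}$. With value $1$, $U$ is transitive, contains $\omega$ and the given name, and is closed under pairs, unions and power sets, since the usual names for these lie in $W$.

Take $e\in W$ and any $H$-name $r$. For each $x$ in the domain of $e$, choose $Y_x\subseteq W$ of size at most $|H|$ on which $y\mapsto\|(x,y)\in r\|$ takes all the values that it takes on $W$. Then $v=(\bigcup_xY_x)\times\{1\}$ lies in $W$ and witnesses regularity for $e$ and $r$. Finally, in $V^H$ a function from $e\in U$ to $U$ is a subset of $e\times v$ for some $v\in U$, so it belongs to $U$.
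\end{proof}

\section{Related work}\label{others}

The axiomatization and the calculus are due to Moczyd\l owski \cite{Moc07,Moc08}, and the case analysis in Theorem \ref{adequacy} follows his. His model, which derives from McCarty's \cite{McC84}, has untyped realizers and a proper class of names. In \cite{Moc07b} he proved normalization for a set theory which interprets \izfc, using a dependent logic in place of first-order logic.

Friedman and Myhill \cite{Fri73a,Myh73} introduced the idea of splitting a term into many objects, each carrying a set of provable members. Myhill proved the existence properties for \izfr\ in this way. Our names are a version of theirs with proof terms attached. Friedman and \v S\v cedrov \cite{FS83} extended SEP to theories with dependent choice, which we do not treat. Carrying out a metamathematical argument inside a theory, one finite fragment at a time, is a standard technique \cite{KL68,Tro73}. That DP implies NEP for recursively enumerable theories is Friedman's theorem \cite{Fri75}.

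Halln\"as \cite{Hal83} studied normalization for natural deduction with comprehension rules, including Crabb\'e's counterexample. Miquel \cite{Miq03} gave a strongly normalizing interpretation of \izfc\ without $\in$-induction. Dowek and Miquel \cite{DM} proved cut elimination for a version of Zermelo set theory.

Large set axioms over \izfc\ were introduced in \cite{FS84}. For large sets over the predicative theory CZF, see Ziegler \cite{Zie14}, who also studies witness properties, and Jeon and Matthews \cite{JM}. Friedman and \v S\v cedrov \cite{FS85} showed that \izfc\ lacks SEP by combining forcing with Kripke models, and Theorem \ref{heyting} is in the same spirit. Their theorem does not apply to theories which, like \izfr\ with a regular inaccessible set, assume Collection only inside a set. Swan \cite{Swa14} showed that CZF lacks SEP as well.

\end{document}
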